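\documentclass[a4paper,11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb,cancel,fullpage}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\V}{\mathbf V}
\newcommand{\PP}{\mathbb P}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Loc}[1]{\mathrm{Loc}_\kappa^{#1}}
\newcommand{\gbs}{{}^\kappa\kappa}
\newcommand{\rest}{{\restriction}}
\newcommand{\ab}[1]{\langle#1\rangle}
\newcommand{\dstar}[1]{\mathfrak d_\kappa^{#1}(\in^*)}
\newcommand{\dleq}[1]{\mathfrak d_\kappa^{#1}(\leq^*)}
\newcommand{\dinf}[1]{\mathfrak d_\kappa^{#1}(\cancel{\ni^\infty})}
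\newcommand{\dneq}[1]{\mathfrak d_\kappa^{#1}(\cancel{=^\infty})}

\title{\scshape Separating Cardinals on Bounded Generalised\\Baire Spaces with Partial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Vlugt showed, for $\kappa$ strongly inaccessible, that the localisation and anti-avoidance numbers of the spaces $\prod_{\alpha\in\kappa}b(\alpha)$ consistently depend on their parameters. We give one short proof of both of his separation theorems. His two products of tree forcings are replaced by a single poset of partial functions ordered by reverse inclusion, and the analysis of names comes down to one application of Fodor's lemma. The same proof assigns values independently to $\kappa^+$ many cardinals of each kind, and covers the bounded dominating and eventual difference numbers as well.
\end{abstract}

\section{Introduction}

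A slalom is a sequence of small sets, used to approximate a function. Bartoszy\'nski \cite{Bar} used slaloms to describe cardinal characteristics of measure and category. When the functions lie below a fixed bound $b$, the resulting cardinals depend on $b$ and on the width $h$ of the slaloms. Goldstern \& Shelah \cite{GoSh} separated uncountably many localisation cardinals of this kind, and Klausner \& Mej\'ia \cite{KM} did the same for antilocalisation.

For an inaccessible cardinal $\kappa$, two localisation cardinals on $\gbs$ were separated by Brendle, Brooke-Taylor, Friedman \& Montoya \cite{BBFM}, and many by van der Vlugt \cite{vdV22}. Bounded subspaces of $\gbs$ were then studied by van der Vlugt in \cite{vdV23}; see also his dissertation \cite{vdV24}, and Ros\l anowski \cite{Ros} for recent work using iterations. The main consistency results of \cite{vdV23}, which close its sections 5.4 and 5.3, are the following.
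\begin{itemize}
\item[(A)] There are $\kappa$ many pairs $b_\gamma,h_\gamma$ such that, for any $\gamma_n<\dots<\gamma_0<\kappa$, the anti-avoidance numbers $\dinf{b_{\gamma_j},h_{\gamma_j}}$ can be forced to take prescribed values $\kappa^+=\lambda_0<\dots<\lambda_n$.
\item[(B)] For a large enough bound $b$, there are $\kappa$ many localisation numbers $\dstar{b,h_\xi}$ that can be forced to take prescribed values simultaneously. With $\lozenge_\kappa$, one can make $\kappa^+$ many of them distinct.
\end{itemize}
The proof of (A) uses a product of forcings whose conditions are trees of partial slaloms, with a norm on sets of successors. Most of the effort goes into arranging the splitting levels of different factors so that names are read early. The proof of (B) uses another product of tree forcings, for which it relies on \cite{vdV22}, and a preparatory forcing in the case of $\kappa^+$ many cardinals.

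Our aim is to prove (A) and (B) together by a shorter argument. We force with partial functions on a set of pairs $(i,\alpha)$, requiring that the domain has size at most $\kappa$ and is nonstationary in each column $i$. Each column is confined to a stationary set of heights $\alpha$, and this set determines which cardinals it increases. The restrictions in (A) on the number and the order of the values then disappear.

The ingredients have earlier sources. A single column is a variant of $\kappa$-Silver forcing (see \cite{FKK}), a relative of Kanamori's perfect-set forcing \cite{Kan}. Silver-like conditions occur in \cite{KM}, and it is remarked in \cite{vdV23} that they could replace the trees used there. Our fusion argument is of the kind familiar from nonstationary supports, as in Friedman \& Magidor \cite{FM} and Kaplan \cite[Lemma 1.3]{Kap}. Parameters that drop on a stationary set come from van der Vlugt's proof of (B). We also keep the usual plan, found in \cite{GoSh,vdV22}, of using a fresh coordinate for the lower bound and counting possibilities for the upper bound. What we contribute is a choice of forcing and parameters for which this plan needs almost no preparation.

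In section \ref{sec:notation} we define the cardinals and reduce their computation to two properties. In section \ref{sec:forcing} we introduce the forcing and describe the functions that it adds. In section \ref{sec:consistency} we verify the two properties and deduce (A) and (B). These deductions use only textbook set theory, for which we refer to \cite{Jech}.

\section{Notation \& Choice of Parameters}\label{sec:notation}

Throughout, $\kappa$ is \textbf{strongly inaccessible}. \textbf{Almost all} means all sufficiently large $\alpha\in\kappa$. For functions on $\kappa$, a relation with a star, such as $f\leq^*y$ or $f\in^*\varphi$, is required to hold at almost all $\alpha$. We write $x=^\infty y$ if $x(\alpha)=y(\alpha)$ for cofinally many $\alpha$. Unstarred inequalities and operations such as $F^+$ and $2^F$ are pointwise, and $\overline\mu$ is the constant function with value $\mu$. In forcing, $q\leq p$ means that $q$ is stronger.

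\subsection{Slaloms \& Cardinal Characteristics}

A \textbf{parameter} is a nondecreasing function on $\kappa$ whose values are nonzero cardinals ${\leq}\kappa$. For parameters $b,h$ we put
\[
\textstyle\prod b=\prod_{\alpha\in\kappa}b(\alpha),\qquad
\Loc{b,h}=\prod_{\alpha\in\kappa}[b(\alpha)]^{<h(\alpha)}.
\]
Members of $\Loc{b,h}$ are \textbf{$(b,h)$-slaloms}. As in \cite{vdV23}, the bound on the width is strict. A slalom $\varphi$ \textbf{localises} $f$ if $f\in^*\varphi$, and \textbf{antilocalises} $f$ if $f(\alpha)\notin\varphi(\alpha)$ for almost all $\alpha$.

\begin{dfn}
Each of the following cardinals is the least size of a set $W$, called a \textbf{witness}, with the stated property.
\begin{itemize}
\item The \textbf{dominating} number $\dleq b$: $W\subseteq\prod b$, and each $f\in\prod b$ satisfies $f\leq^*y$ for some $y\in W$.
\item The \textbf{eventual difference} number $\dneq b$: $W\subseteq\prod b$, and for each $f\in\prod b$ some $y\in W$ differs from $f$ at almost all $\alpha$.
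\item The \textbf{anti-avoidance} number $\dinf{b,h}$: $W\subseteq\prod b$, and each $(b,h)$-slalom antilocalises some $y\in W$.
\item The \textbf{localisation} number $\dstar{b,h}$: $W\subseteq\Loc{b,h}$, and each $f\in\prod b$ is localised by some $\varphi\in W$.
\end{itemize}
\end{dfn}

\subsection{Parameters from Subsets of $\kappa$}

Fix a strictly increasing parameter $F\in\gbs$ such that $F(\alpha)^{|\alpha|}=F(\alpha)$ for all infinite $\alpha$. An example is $F(\alpha)=\beth_{\alpha+1}$. By Hausdorff's formula, we also have $(F(\alpha)^+)^{|\alpha|}=F(\alpha)^+$ for infinite $\alpha$. Given $S\subseteq\kappa$, define
\[
u_S(\alpha)=\begin{cases}F(\alpha)^+&\text{if }\alpha\in S,\\ F(\alpha)^{++}&\text{if }\alpha\notin S.\end{cases}
\]
This is a parameter, since $F(\alpha)^{++}\leq F(\beta)^+$ for $\alpha<\beta$. It will be the width in the localisation number and the bound in the other three cardinals.

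\begin{lmm}[cf.\ {\cite[section 4.1]{vdV23}}]\label{reduction}
Let $u=u_S$, and let $\lambda$ be a cardinal with the following properties.
\begin{itemize}
\item[(L)] If $Y\subseteq\prod u$ and $|Y|<\lambda$, then some $x\in\prod F^+$ satisfies $x=^\infty y$ for all $y\in Y$.
\item[(U)] There is $\Phi\subseteq\Loc{\overline\kappa,u}$ with $|\Phi|\leq\lambda$ such that each $f\in\gbs$ is localised by a member of $\Phi$.
\end{itemize}
Then, for all parameters $h$ and $b$ with $\overline2\leq h\leq u$ and $F^+\leq b$,
\[
\dneq u=\dinf{u,h}=\dleq u=\dstar{b,u}=\lambda.
\]
\end{lmm}
\begin{proof}
For infinite $\alpha$ the cardinal $u(\alpha)$ is regular. So for each $\varphi\in\Loc{\overline\kappa,u}$ we can pick $y_\varphi\in\prod u$ such that, at every infinite $\alpha$, the ordinal $y_\varphi(\alpha)$ is strictly above all elements of $\varphi(\alpha)\cap u(\alpha)$. In particular, $\varphi$ antilocalises $y_\varphi$.

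($\leq$)\quad The slaloms $\alpha\mapsto\varphi(\alpha)\cap b(\alpha)$ with $\varphi\in\Phi$ form a witness for $\dstar{b,u}$. Let $W=\{y_\varphi\mid\varphi\in\Phi\}$. Every $f\in\prod u$ satisfies $f<^*y$ for some $y\in W$, so $W$ is a witness for $\dleq u$ and $\dneq u$. A $(u,h)$-slalom $\psi$ antilocalises any $y\in W$ with $y_\psi<^*y$, so $W$ is also a witness for $\dinf{u,h}$.

($\geq$)\quad Let $Y\subseteq\prod u$ have size ${<}\lambda$ and take $x$ from (L). No $y\in Y$ is eventually different from $x$, or is antilocalised by $\alpha\mapsto\{x(\alpha)\}$, or satisfies $x(\alpha)+1\leq y(\alpha)$ for almost all $\alpha$. Thus $Y$ is a witness for none of the first three cardinals. If $\Psi\subseteq\Loc{b,u}$ has size ${<}\lambda$, apply (L) to $\{y_\psi\mid\psi\in\Psi\}$. The resulting $x$ lies in $\prod b$ and is localised by no $\psi\in\Psi$.
\end{proof}

\section{The Forcing Notion}\label{sec:forcing}

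Assume that the ground model $\V$ satisfies $2^\kappa=\kappa^+$. Fix a nonempty family $\ab{S_\xi\mid\xi\in I}$ of stationary subsets of $\kappa$ whose pairwise intersections are nonstationary, and infinite cardinals $\lambda_\xi$ with $\lambda_\xi^\kappa=\lambda_\xi$. Choose disjoint sets $A_\xi$ of size $\lambda_\xi$, and put
\[
\textstyle A=\bigcup_{\xi\in I}A_\xi,\qquad X=\bigcup_{\xi\in I}(A_\xi\times S_\xi),\qquad u_\xi=u_{S_\xi}.
\]
We call $(i,\alpha)\in X$ a \textbf{cell} of \textbf{height} $\alpha$. For $N\subseteq X$, the $i$-th \textbf{column} of $N$ is $N^i=\{\alpha\mid(i,\alpha)\in N\}$, and $\supp(N)=\{i\mid N^i\neq\varnothing\}$.

\subsection{Thin Sets \& Fillings}

\begin{dfn}
A set $N\subseteq X$ is \textbf{thin} if $|N|\leq\kappa$ and all its columns are nonstationary. A \textbf{filling} of $N$ is a member of
\[
\textstyle\Fill(N)=\prod_{(i,\alpha)\in N}F(\alpha)^+.
\]
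The forcing notion $\PP$ consists of all fillings of thin sets, with $q\leq p$ iff $q\supseteq p$.
\end{dfn}

A set of fewer than $\kappa$ cells is thin, and by inaccessibility it has fewer than $\kappa$ fillings.

\begin{lmm}\label{closure}
$\PP$ is ${<}\kappa$-closed and has no antichain of size $\kappa^{++}$.
\end{lmm}
\begin{proof}
A union of fewer than $\kappa$ thin sets is thin. Hence a union of fewer than $\kappa$ conditions is a condition whenever it is a function, which gives closure. Since $(\kappa^+)^\kappa=\kappa^+$, among any $\kappa^{++}$ conditions there are $\kappa^{++}$ whose domains form a $\Delta$-system. The root has at most $\kappa^+$ fillings, so two of these conditions agree on it, and their union extends both.
\end{proof}

From now on, $G$ is $\PP$-generic over $\V$ and $g=\bigcup G$. If $N$ is thin, then every condition extends to one whose domain includes $N$. Therefore $g$ is a filling of $X$, and
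\begin{equation}\label{thin}
g\rest N\in G\subseteq\V\quad\text{whenever $N$ is a thin set of $\V$.}
\end{equation}

\subsection{Codes for New Functions}

We will show that the value of a new function at $\alpha$ can be read off from a small set of cells of height at most $\alpha$. We start with a single value.

\begin{lmm}\label{step}
Let $p\in\PP$, let $\dot\tau$ name an ordinal, and let $E\subseteq X\setminus\dom(p)$ have size ${<}\kappa$. Then there is $q\leq p$ with $\dom(q)\cap E=\varnothing$ such that $q\cup s$ decides $\dot\tau$ for every $s\in\Fill(E)$.
\end{lmm}
\begin{proof}
List $\Fill(E)$ as $\ab{s_\nu\mid\nu<\mu}$, where $\mu<\kappa$. We build a descending sequence $\ab{q_\nu\mid\nu\leq\mu}$ of conditions with domains disjoint from $E$, starting from $q_0=p$ and taking unions at limits. Given $q_\nu$, choose $r_\nu\leq q_\nu\cup s_\nu$ deciding $\dot\tau$, and let $q_{\nu+1}=r_\nu\setminus s_\nu$. Then $q=q_\mu$ satisfies $q\cup s_\nu\leq r_\nu$ for all $\nu<\mu$.
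\end{proof}

\begin{dfn}
A \textbf{code} is a sequence $\ab{E_\alpha,d_\alpha\mid\alpha\in\kappa}\in\V$, where $E_\alpha$ is a set of at most $|\alpha|+\aleph_0$ cells, all of height ${\leq}\alpha$, and $d_\alpha$ is a function on $\Fill(E_\alpha)$. It \textbf{codes} the function $\alpha\mapsto d_\alpha(g\rest E_\alpha)$. Its \textbf{support} is $\bigcup_{\alpha\in\kappa}\supp(E_\alpha)$, a set of size ${\leq}\kappa$.
\end{dfn}

\begin{lmm}\label{coding}
Every function $f:\kappa\to\Ord$ in $\V[G]$ has a code.
\end{lmm}
\begin{proof}
Work in $\V$, with a condition $p$ and a name $\dot f$ for a function from $\kappa$ to the ordinals. We build a descending sequence $\ab{p_\alpha\mid\alpha\in\kappa}$, starting from $p_0=p$ and taking unions at limits. Write $N_\alpha=\dom(p_\alpha)$. Given $p_\alpha$, choose $e_\alpha:\kappa\to A$ whose range includes $\supp(N_\alpha)$, and let
\[
Z_\alpha=\{e_\beta(\gamma)\mid\beta,\gamma<\alpha\},\qquad
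E_\alpha=\{(i,\beta)\in X\setminus N_\alpha\mid i\in Z_\alpha\text{ and }\beta\leq\alpha\}.
\]
Then $|E_\alpha|\leq|\alpha|+\aleph_0$. Lemma \ref{step} gives $p_{\alpha+1}\leq p_\alpha$ and $d_\alpha:\Fill(E_\alpha)\to\Ord$ such that $N_{\alpha+1}\cap E_\alpha=\varnothing$ and
\[
p_{\alpha+1}\cup s\Vdash\text{``}\,\dot f(\alpha)=d_\alpha(s)\,\text{''}\quad\text{for all }s\in\Fill(E_\alpha).
\]

We claim that $N=\bigcup_{\alpha\in\kappa}N_\alpha$ is thin. Clearly $|N|\leq\kappa$. Fix $i\in\supp(N)$. The limit ordinals $\beta$ with $i\in Z_\beta$ contain a club. Suppose that such a $\beta$ lies in $N^i$. If the cell $(i,\beta)$ were not in $N_\beta$, then by induction on $\alpha\geq\beta$ it would stay inside $E_\alpha$ and outside $N_\alpha$, so it would not be in $N$. Thus $(i,\beta)\in N_\beta=\bigcup_{\alpha<\beta}N_\alpha$. It follows that, on a club, $N^i$ is contained in the diagonal union
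\[
\{\beta\in\kappa\mid\exists\alpha<\beta\ (\beta\in N_\alpha^i)\}.
\]
Each $N_\alpha^i$ is nonstationary, so this set is nonstationary by Fodor's lemma. This proves the claim.

Hence $q=\bigcup_{\alpha\in\kappa}p_\alpha$ is a condition below $p$. By (\ref{thin}), it forces that $p_{\alpha+1}\cup(g\rest E_\alpha)$ belongs to the generic filter for every $\alpha$, and therefore that $\ab{E_\alpha,d_\alpha\mid\alpha\in\kappa}$ codes $\dot f$. As $p$ was arbitrary, $G$ contains such a condition.
\end{proof}

\begin{crl}\label{preservation}
$\PP$ preserves cardinals and cofinalities and adds no bounded subsets of $\kappa$. In particular, $\kappa$ stays inaccessible.
\end{crl}
\begin{proof}
In view of Lemma \ref{closure}, we only need that $(\kappa^+)^\V$ stays regular. A function $f:\kappa\to(\kappa^+)^\V$ in $\V[G]$ has a code, so its range is covered by $\bigcup_\alpha\ran(d_\alpha)$. This set lies in $\V$ and has size ${\leq}\kappa$ there, so $f$ is bounded.
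\end{proof}

\section{Consistency of Distinct Values}\label{sec:consistency}

We keep the setting of section \ref{sec:forcing}. For each $\xi\in I$ we verify the hypotheses of Lemma \ref{reduction} in $\V[G]$, and then we read off the separation theorems.

\subsection{Lower \& Upper Bounds}

The lower bound uses that $S_\xi$ is stationary: a condition leaves cofinally many cells of each column unfilled.

\begin{lmm}\label{lower}
In $\V[G]$, property (L) holds for $u_\xi$ and $\lambda_\xi$.
\end{lmm}
\begin{proof}
Let $Y\subseteq\prod u_\xi$ have size ${<}\lambda_\xi$, and choose a code for each member of $Y$. Since $|Y|\cdot\kappa<\lambda_\xi$, some $i\in A_\xi$ lies in the support of none of these codes. Define $x\in\prod F^+$ by $x(\alpha)=g(i,\alpha)$ for $\alpha\in S_\xi$ and $x(\alpha)=0$ elsewhere.

Let $y\in Y$ have the chosen code $\ab{E_\alpha,d_\alpha\mid\alpha\in\kappa}$. For $\alpha\in S_\xi$ we have $y(\alpha)<F(\alpha)^+$, so we may assume that $d_\alpha$ maps into $F(\alpha)^+$, by changing any other values to $0$. Now argue in $\V$. Given $p\in\PP$ and $\alpha_0\in\kappa$, choose $\alpha\in S_\xi\setminus\alpha_0$ with $(i,\alpha)\notin\dom(p)$. Extend $p$ to a filling $p'$ of $\dom(p)\cup E_\alpha$. The cell $(i,\alpha)$ is still unfilled, so we can extend $p'$ by giving it the value $d_\alpha(p'\rest E_\alpha)$.

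For each $\alpha_0$ the conditions obtained in this way are dense, so one of them is in $G$. This gives $\alpha\geq\alpha_0$ with $x(\alpha)=d_\alpha(g\rest E_\alpha)=y(\alpha)$.
\end{proof}

The upper bound uses that the other sets $S_\eta$ almost miss $S_\xi$. When we read a value at $\alpha\in S_\xi$, the columns outside $A_\xi$ matter only at heights strictly below $\alpha$.

\begin{lmm}\label{upper}
In $\V[G]$, property (U) holds for $u_\xi$ and $\lambda_\xi$.
\end{lmm}
\begin{proof}
Consider the codes $\ab{K_\alpha,D_\alpha\mid\alpha\in\kappa}$ with support contained in $A_\xi$ such that each $D_\alpha$ maps into $[\kappa]^{<u_\xi(\alpha)}$. Let $\Phi\subseteq\Loc{\overline\kappa,u_\xi}$ be the set of functions that they code. In $\V$ there are at most $\lambda_\xi$ choices for each $K_\alpha$, and then at most $\kappa$ for $D_\alpha$. Hence $|\Phi|\leq(\lambda_\xi^\kappa)^\V=\lambda_\xi$.

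Let $f\in\gbs$ have a code $\ab{E_\alpha,d_\alpha\mid\alpha\in\kappa}$ with support $B$. We may assume that each $d_\alpha$ maps into $\kappa$. The set
\[
N=X\cap\bigl((B\setminus A_\xi)\times S_\xi\bigr)
\]
is thin in $\V$, because $|B|\leq\kappa$ and its nonempty columns have the form $S_\eta\cap S_\xi$ with $\eta\neq\xi$. By (\ref{thin}), $r=g\rest N$ belongs to $\V$. Split $E_\alpha$ into three parts: $K_\alpha=E_\alpha\cap(A_\xi\times\kappa)$, the set $E_\alpha\cap N$, and the remainder $R_\alpha$. No cell of $R_\alpha$ has its height in $S_\xi$.

Let $\alpha$ be infinite. We always have $|\Fill(R_\alpha)|\leq(F(\alpha)^+)^{|\alpha|}=F(\alpha)^+$. If $\alpha\in S_\xi$, then each cell of $R_\alpha$ has some height $\beta<\alpha$, and $F(\beta)^+\leq F(\alpha)$, so $|\Fill(R_\alpha)|\leq F(\alpha)^{|\alpha|}=F(\alpha)$. Thus $|\Fill(R_\alpha)|<u_\xi(\alpha)$ whether or not $\alpha\in S_\xi$. In $\V$, define for $s\in\Fill(K_\alpha)$
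\[
D_\alpha(s)=\{d_\alpha(s\cup(r\rest E_\alpha)\cup t)\mid t\in\Fill(R_\alpha)\}.
\]
For finite $\alpha$ let $D_\alpha(s)=\varnothing$. Then $\ab{K_\alpha,D_\alpha\mid\alpha\in\kappa}$ codes some $\varphi\in\Phi$. Taking $s=g\rest K_\alpha$ and $t=g\rest R_\alpha$ shows that $f(\alpha)\in\varphi(\alpha)$ for every infinite $\alpha$.
\end{proof}

\subsection{Separating the Cardinals}

\begin{thm}\label{main}
Assume $2^\kappa=\kappa^+$. Let $\ab{S_\xi\mid\xi\in I}$ be stationary subsets of $\kappa$ with pairwise nonstationary intersections, let $u_\xi=u_{S_\xi}$, and let $\ab{\lambda_\xi\mid\xi\in I}$ be infinite cardinals with $\lambda_\xi^\kappa=\lambda_\xi$. Then there is an extension by a ${<}\kappa$-closed, cofinality-preserving forcing in which
\[
\dneq{u_\xi}=\dinf{u_\xi,h}=\dleq{u_\xi}=\dstar{b,u_\xi}=\lambda_\xi
\]
for all $\xi\in I$ and all parameters $h,b$ with $\overline2\leq h\leq u_\xi$ and $F^+\leq b$.
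\end{thm}
\begin{proof}
Force with $\PP$. By Corollary \ref{preservation}, the functions $F$ and $u_\xi$ keep their defining properties in $\V[G]$. By Lemmas \ref{lower} and \ref{upper}, we can apply Lemma \ref{reduction} there.
\end{proof}

In the following corollaries we continue to assume $2^\kappa=\kappa^+$, and we call an infinite cardinal $\lambda$ \textbf{suitable} if $\lambda^\kappa=\lambda$. Thus $\kappa^+$ is suitable, and under $\mathsf{GCH}$ the suitable cardinals are exactly those of cofinality ${>}\kappa$.

\begin{crl}[cf.\ {\cite[section 5.4]{vdV23}}]\label{A}
There are parameters $h_\gamma<b_\gamma$ in $\gbs$, for $\gamma\in\kappa$, such that for any suitable cardinals $\ab{\mu_\gamma\mid\gamma\in\kappa}$ some cofinality-preserving extension satisfies $\dinf{b_\gamma,h_\gamma}=\mu_\gamma$ for all $\gamma\in\kappa$.

In particular, given $\gamma_n<\dots<\gamma_0<\kappa$ and suitable $\kappa^+=\lambda_0<\dots<\lambda_n$, we can force $\dinf{b_{\gamma_j},h_{\gamma_j}}=\lambda_j$ for all $j\leq n$.
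\end{crl}
\begin{proof}
Apply Theorem \ref{main} to $F(\alpha)=\beth_{\alpha+1}$ and the disjoint stationary sets $S_\gamma=\{\alpha\in\kappa\mid\cf(\alpha)=\aleph_{\gamma+1}\}$, with $b_\gamma=u_\gamma$ and $h_\gamma=F$. For the second statement, let $\mu_{\gamma_j}=\lambda_j$ and let all other $\mu_\gamma$ be $\kappa^+$.
\end{proof}

\begin{crl}[cf.\ {\cite[section 5.3]{vdV23}}]\label{B}
Let $F\in\gbs$ satisfy $F(\alpha)^{|\alpha|}=F(\alpha)$ and $2^{F(\alpha)}\leq F(\beta)$ for $\alpha<\beta<\kappa$, and let $b\geq2^F$ be a parameter. There are parameters $h_\xi\leq F^{++}$, for $\xi\in\kappa$, such that for any suitable cardinals $\ab{\lambda_\xi\mid\xi\in\kappa}$ some cofinality-preserving extension satisfies $\dstar{b,h_\xi}=\lambda_\xi$ for all $\xi\in\kappa$.
\end{crl}
\begin{proof}
Such an $F$ is a strictly increasing parameter, and $F^+\leq b$. Apply Theorem \ref{main} to any $\kappa$ many disjoint stationary sets, with $h_\xi=u_\xi$.
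\end{proof}

The widths used in \cite{vdV23} equal $F^+$ on $S_\xi$ and $(2^F)^+$ elsewhere, and $b$ is assumed there to be sufficiently large. Our widths are pointwise no larger, so they lie in $\prod b$ whenever those do.

\begin{crl}\label{plus}
If $\lozenge_\kappa$ holds, then Corollaries \ref{A} and \ref{B} hold with families indexed by $\kappa^+$. In particular, $\kappa^+$ many cardinals of each kind can be made pairwise distinct.
\end{crl}
\begin{proof}
Let $\ab{z_\alpha\mid\alpha\in\kappa}$ be a $\lozenge_\kappa$-sequence. The sets $\{\alpha\in\kappa\mid z\cap\alpha=z_\alpha\}$ for $z\subseteq\kappa$ are stationary and have pairwise bounded intersections. Use them as the sets $S_\xi$.
\end{proof}

Although (B) does not require it, $\lozenge_\kappa$ can be omitted here. Gitik \& Shelah \cite{GiSh} proved that every inaccessible $\kappa$ has $\kappa^+$ many stationary subsets with pairwise nonstationary intersections.

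\begin{rmk}
Our assumptions on cardinal arithmetic are those on which the proofs in \cite{vdV23} rest, although the statements there mention only $\cf(\lambda)>\kappa$ for (A) and $\lambda>\kappa$ for (B). Both proofs start from $2^\kappa=\kappa^+$, and obtain the upper bound $\lambda$ from an intermediate extension with $2^\kappa=\lambda$. This requires $\lambda^\kappa=\lambda$ in the ground model.

Some restriction in (B) is unavoidable. Suppose that there are bijections $\pi_\alpha:b(\alpha)\to{}^\alpha b(\alpha)$ for all infinite $\alpha$, as for $b=(2^F)^{++}$. Then an infinite $\dstar{b,h}$ has cofinality ${>}\kappa$. Otherwise, write a witness as $\bigcup_{\nu\in\kappa}\Phi_\nu$ with $|\Phi_\nu|<\dstar{b,h}$. For each $\nu$, choose $f_\nu\in\prod b$ that is localised by none of the slaloms given, for almost all $\alpha$, by $\alpha\mapsto\{\pi_\alpha(\gamma)(\nu)\mid\gamma\in\varphi(\alpha)\}$ with $\varphi\in\Phi_\nu$. Then no member of the witness localises $\alpha\mapsto\pi_\alpha^{-1}(\ab{f_\nu(\alpha)\mid\nu<\alpha})$, a contradiction.
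\end{rmk}

\section{Discussion}

Three changes account for the shorter proof. First, we add generic functions where the proof of (A) adds generic slaloms. A function that is cofinally equal to the old ones already gives a slalom of singletons, so no norms are needed, and the same function serves for localisation.

Second, our conditions have no splitting levels to keep track of. At stage $\alpha$ of Lemma \ref{coding} we leave the rectangle $Z_\alpha\times(\alpha+1)$ untouched, and Fodor's lemma shows that the union is a condition. This takes the place of the fusion orderings, the modest conditions and the nested recursion for early reading in \cite[section 5.4]{vdV23}.

Third, the blocks $A_\xi$ play symmetric roles. The proof of (A) matches larger cardinals with earlier members of a well-ordered scale of parameters, which is possible for only finitely many values. Lemma \ref{upper} never compares $\lambda_\xi$ with $\lambda_\eta$. For this reason Corollary \ref{A} also gives a positive answer to the question in \cite[section 6]{vdV23} whether infinitely many anti-avoidance numbers can be distinct. Our comparisons are with the 2023 version of that article, and we claim no priority for this consequence over later treatments such as \cite{vdV24}.

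We take our stationary sets from a ground model with $2^\kappa=\kappa^+$, so Theorem \ref{main} assigns at most $\kappa^+$ many values. It therefore does not settle the following question, which is raised in \cite{vdV23} for localisation.

\begin{qst}
Is there a model in which each of the four families takes $2^\kappa$ many values?
\end{qst}

\end{document}
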